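\documentclass{amsart}

\usepackage{amssymb, mathtools}

\newcommand{\Om}{\Omega}
\newcommand{\mc}{\mathcal}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mf}{\mathsf}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[When a Mal'tsev product is a variety]{When a Mal'tsev product of varieties is a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
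Penza and Romanowska found a sufficient condition for the Mal'tsev product $\mcV \circ \mcW$ of a variety $\mcV$ and a term idempotent variety $\mcW$ to be a variety. We give a condition that is both necessary and sufficient. For a large class of factors, which contains all varieties of semigroups and all proper subvarieties of the variety of idempotent algebras, it reduces to three identities involving two ternary terms. In particular, for such an idempotent variety $\mcV$, the class $\mcV \circ \mcV$ is a variety if and only if $\mcV$ is congruence $3$-permutable. We also prove that in many cases the second factor has to be term idempotent, and we settle the problem for all pairs of varieties of semigroups.
\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the problem studied by Penza and Romanowska in~\cite{PR1} and~\cite{PR2}. Fix a similarity type $\tau \colon \Om \to \mathbb{N}$ and two varieties $\mcV$ and $\mcW$ of this type. An algebra $A$ of type $\tau$ lies in the \emph{Mal'tsev product} $\mcV \circ \mcW$ if some congruence of $A$ has its quotient in $\mcW$ and has in $\mcV$ all those of its classes that are subalgebras. It is enough to test the \emph{$\mcW$-replica congruence} $\varrho$, which is the least congruence with quotient in $\mcW$. Subalgebras and direct products of members of $\mcV \circ \mcW$ stay in $\mcV \circ \mcW$. (See~\cite{M67}.) The problem is to decide when homomorphic images do.

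An element $a$ of an algebra is an \emph{idempotent} if $\{a\}$ is a subalgebra. Thus a congruence class is a subalgebra exactly when it is an idempotent of the quotient. A term $t$ is a \emph{term idempotent} of $\mcW$ if $\mcW \models \omega(t,\dots,t) = t$ for each $\omega \in \Om$. Following~\cite{PR2}, we call $\mcW$ \emph{term idempotent} if both sides of each of its nontrivial identities are term idempotents. All idempotent varieties have this property.

The main theorem of~\cite{PR2} is a sufficient condition for $\mcV \circ \mcW$ to be a variety when $\mcW$ is term idempotent. Our Theorem~\ref{T:main}, together with Proposition~\ref{P:degenerate}, determines all pairs of this kind for which the product is a variety. The answer is simplest when each factor satisfies a nontrivial identity with no subterm of the form $\omega(t,\dots,t)$, for instance an associative or a commutative law. Then $\mcV \circ \mcW$ is a variety \emph{if and only if} there are terms $f$ and $g$ such that
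\[
f(x,y,y) = x \quad \text{and} \quad g(x,x,y) = y
\]
hold in $\mcV$, and
\[
f(x,x,y) = g(x,y,y)
\]
holds in the idempotent members of $\mcW$. Most of the work goes into necessity.

Section~\ref{S:earlier} recalls what was known. Section~\ref{S:covers} develops our two tools, covers and reduced identities. The main theorem is proved in Section~\ref{S:main} and applied in Section~\ref{S:cons}. In Section~\ref{S:arbitrary} the second factor is arbitrary. There we show that its term idempotency is often forced, and we find all $\mcW$ of a plural type for which $\mcV \circ \mcW$ is a variety whatever $\mcV$ is.

As in~\cite{PR2}, the type has no nullary symbols, and products are taken in the variety $\mcT$ of all algebras of type $\tau$. We assume that $\Om \neq \varnothing$. The type is \emph{plural} if some symbol has arity at least two. The variety of all idempotent algebras is denoted by $\mcI$. We write $Y\Om$ for the term algebra and $Y\mcV$ for the free $\mcV$-algebra over a set $Y$, and we put $X = \{x_0,x_1,\dots\}$. The element of a free algebra represented by a term $t$ is denoted by $[t]$. The \emph{length} of a term or an identity is the number of occurrences of operation symbols in it. An identity is \emph{nontrivial} if its sides are different terms. A variety is \emph{strongly irregular} if it satisfies an identity $t(x,y) = x$ with both variables occurring in $t$.

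A substitution instance of a term idempotent is a term idempotent. So if $\mcW$ has term idempotents, then a shortest one can be chosen unary.

\section{Earlier conditions}\label{S:earlier}

We shall use two general facts. Given an equational base $\Sigma$ of $\mcV$, let $\Sigma^{\mcW}$ consist of the identities $u(r_1,\dots,r_n) = v(r_1,\dots,r_n)$, where $u = v$ is in $\Sigma$ and $r_1,\dots,r_n$ are pairwise $\mcW$-equivalent term idempotents of $\mcW$.

\begin{theorem}[{\cite[Sec.~2]{PR1}, \cite[Th.~2.2]{PR2}}]\label{T:base}
For any varieties $\mcV$ and $\mcW$, the class $\mf{H}(\mcV \circ \mcW)$ is the variety with equational base $\Sigma^{\mcW}$.
\end{theorem}

\begin{proposition}[{\cite[Prop.~3.2]{PR1}}]\label{P:replica}
For elements $a,b$ of an algebra $A$, write $a \mathrel{\varrho^0} b$ if $a$ and $b$ are the values of the two sides of an identity of $\mcW$ under one assignment in $A$. The transitive closure of $\varrho^0$ is the $\mcW$-replica congruence of $A$.
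\end{proposition}

The theorem that we improve is the following.

\begin{theorem}[{\cite[Th.~4.1]{PR2}}]\label{T:PR}
Suppose that $\mcW$ is term idempotent, that $\mcV$ satisfies $f(x,y,y) = x$ and $g(x,x,y) = y$, that $\mcW$ satisfies $f(x,x,y) = g(x,x,y)$, and that $f(x,x,y)$ is a term idempotent of $\mcW$. Then $\mcV \circ \mcW$ is a variety.
\end{theorem}

It contains the main theorem of~\cite{PR1} and Bergman's result on idempotent subvarieties of a congruence permutable variety~\cite{B20}. It also contains the theorem of Bergman, Penza and Romanowska~\cite{BPR} that $\mcV \circ \mcS_\tau$ is a variety for strongly irregular $\mcV$. Here $\mcS_\tau$ is the variety of a plural type $\tau$ that is equivalent to semilattices.

A second condition is proved in~\cite{PR2} by a separate argument. A term idempotent variety is \emph{purely polarized} if it satisfies $e(x) = e(y)$ for some unary term idempotent $e$. Each of its members then has exactly one idempotent.

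\begin{theorem}[{\cite[Th.~6.10]{PR2}}]\label{T:polar}
If $\mcW$ is purely polarized, then $\mcV \circ \mcW$ is a variety for every variety $\mcV$.
\end{theorem}

In the negative direction these papers give individual examples. Neither $\mcS \circ \mcS$ \cite{BPR} nor $\mc{CS} \circ \mcS$ \cite[Ex.~5.9]{PR2} is a variety, where $\mcS$ and $\mc{CS}$ are the varieties of semilattices and of constant semigroups.

Our identities have the shape of those in the following classical result.

\begin{theorem}[{Hagemann and Mitschke \cite{HM}}]\label{T:HM}
A variety is congruence $3$-permutable if and only if it satisfies $f(x,y,y) = x$, $f(x,x,y) = g(x,y,y)$ and $g(x,x,y) = y$ for some terms $f$ and $g$.
\end{theorem}

The relevance of $3$-permutability to sufficient conditions was noticed in~\cite{BPR} and in~\cite[Cor.~3.9]{PR1}. Part~\textbf{B} of our main proof adapts the computation by which the inclusion $\varrho \circ \theta \circ \varrho \subseteq \theta \circ \varrho \circ \theta$ is obtained in~\cite{BPR}. Further sufficient conditions appear in Penza's dissertation~\cite{P}, including the case of a congruence permutable $\mcV$ and a term idempotent $\mcW$. We cite the dissertation from memory, and it may well contain a form of the implication (4)$\Rightarrow$(1) of Theorem~\ref{T:main}. Our claim of novelty concerns the exact criterion, the converse implications and their consequences.

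\section{Covers and reduced identities}\label{S:covers}

We begin with a simple observation.

\begin{lemma}\label{L:sink}
Let $\mcW$ be term idempotent. If some subterm of a term $p$ is a term idempotent of $\mcW$, then so is $p$. In particular, the idempotents of a free $\mcW$-algebra, if there are any, form a subalgebra belonging to $\mcW \cap \mcI$.
\end{lemma}
\begin{proof}
Let $t$ be such a subterm. Replacing one occurrence of $t$ in $p$ by $\omega(t,\dots,t)$ gives a term $q$ for which $p = q$ is a nontrivial identity of $\mcW$.
\end{proof}

When one passes to a quotient of a member of $\mcV \circ \mcW$, the images of the $\varrho$-classes may overlap. The next definition describes such overlapping families. It is a version of the relational morphisms of semigroup theory.

\begin{definition}\label{D:cover}
A \emph{$(\mcV,\mcW)$-cover} of an algebra $B$ is a subalgebra $R$ of $B \times S$, where $S \in \mcW$, whose \emph{fibres}
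\[
B_s \coloneqq \{b \in B \mid (b,s) \in R\} \qquad (s \in S)
\]
have union $B$, and such that each nonempty fibre over an idempotent of $S$ belongs to $\mcV$. Two elements of $B$ are \emph{adjacent} if they lie in a common fibre, and \emph{linked} if they are related by the transitive closure of adjacency. The cover is \emph{connected} if any two elements of $B$ are linked.
\end{definition}

Note that $t(B_{s_1},\dots,B_{s_n}) \subseteq B_{t(s_1,\dots,s_n)}$ for every term $t$. So a nonempty fibre over an idempotent is a subalgebra of $B$, and adjacency is a subalgebra of $B^2$.

\begin{lemma}\label{L:cover}
Let $R$ be a $(\mcV,\mcW)$-cover of $B$.
\begin{itemize}
\item[(a)] The algebra $B$ belongs to $\mf{H}(\mcV \circ \mcW)$.
\item[(b)] If $\mcW$ is idempotent and $B$ is generated by pairwise linked elements, then $R$ is connected.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The kernel of the projection $R \to S$ shows that $R \in \mcV \circ \mcW$, and the other projection maps $R$ onto $B$.

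(b) Adjacency is reflexive, symmetric and compatible with the operations, so being linked is a congruence. Fix a generator $b$. Every element of $B$ is linked with an element of the subalgebra generated by $b$, and this subalgebra lies in one fibre.
\end{proof}

We will be interested in whether a connected cover forces an algebra into $\mcV$. This can be expressed in terms of identities.

\begin{definition}\label{D:aligned}
A \emph{shift} of a term $r \in X\Om$ is obtained by choosing any set of occurrences of variables in $r$, possibly empty, and raising the index of each chosen occurrence by one. Let $\mcU$ be an idempotent variety. Terms $r_1,\dots,r_n$ are \emph{$\mcU$-aligned} if they have shifts $r_1^*,\dots,r_n^*$ that are pairwise $\mcU$-equivalent. For a set $\Sigma$ of identities, $\gamma(\Sigma,\mcU)$ is the congruence of $X\Om$ generated by the pairs
\[
\bigl(u(r_1,\dots,r_n),\ v(r_1,\dots,r_n)\bigr),
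\]
where $u = v$ is in $\Sigma$ and $r_1,\dots,r_n$ are $\mcU$-aligned.
\end{definition}

For example, $x_0x_1$ and $x_2x_1$ are $\mcS$-aligned, while $x_0$ and $x_2$ are not. The congruence $\gamma(\Sigma,\mcU)$ need not be closed under substitutions.

\begin{proposition}\label{P:aligned}
Let $\Sigma$ be an equational base of $\mcV$, and let $\mcU$ be idempotent. Every algebra with a connected $(\mcV,\mcU)$-cover belongs to $\mcV$ if and only if $\gamma(\Sigma,\mcU)$ contains all pairs of $\mcV$-equivalent terms.
\end{proposition}
\begin{proof}
Write $\gamma$ for $\gamma(\Sigma,\mcU)$.

$(\Rightarrow)$ Let $G = X\Om/\gamma$. The pairs $(r/\gamma,[r^*])$, where $r^*$ is a shift of $r$, form a subalgebra of $G \times X\mcU$. Finitely many elements of one fibre are represented by $\mcU$-aligned terms, so the fibres satisfy $\Sigma$. We thus have a $(\mcV,\mcU)$-cover of $G$. The generators $x_i/\gamma$ and $x_{i+1}/\gamma$ both lie in the fibre over $[x_{i+1}]$, so the cover is connected by Lemma~\ref{L:cover}(b). Hence $G \in \mcV$, as required.

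$(\Leftarrow)$ Let $R \leq B \times S$ be a connected $(\mcV,\mcU)$-cover, and let $F$ be a finite subset of $B$. By connectedness there are eventually constant sequences $a_0,a_1,\dots$ in $B$ and $s_0,s_1,\dots$ in $S$ such that every element of $F$ is some $a_i$, and $a_i \in B_{s_i} \cap B_{s_{i+1}}$ for all $i$. Define homomorphisms $\alpha \colon X\Om \to B$ and $\beta \colon X\Om \to S$ by $\alpha(x_i) = a_i$ and $\beta(x_i) = s_i$. By induction on length, $(\alpha(r),\beta(r^*)) \in R$ for each shift $r^*$ of a term $r$. Since $S \in \mcU$, it follows that $\alpha$ sends $\mcU$-aligned terms into a single fibre. Therefore $\gamma \subseteq \ker\alpha$, and the image of $\alpha$ belongs to $\mcV$. This image contains $F$, and $F$ was arbitrary. Hence $B \in \mcV$.
\end{proof}

\begin{lemma}\label{L:onevar}
Suppose that $\mcV$ is defined by identities each side of which involves a single variable, and let $\mcU$ be idempotent. Then every algebra $B$ with a connected $(\mcV,\mcU)$-cover belongs to $\mcV$.
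\end{lemma}
\begin{proof}
An identity $u(x) = v(x)$ of $\mcV$ holds in each fibre, hence in $B$. An identity $u(x) = v(y)$ is equivalent to the pair $u(x) = v(x)$ and $v(x) = v(y)$. If $v$ is constant on each fibre, then it is constant on $B$ by connectedness.
\end{proof}

\begin{definition}\label{D:reduced}
A term is \emph{reduced} if it has no subterm of the form $\omega(t,\dots,t)$ with $\omega \in \Om$. (In particular, it contains no unary symbol.) An identity is \emph{reduced} if both its sides are.
\end{definition}

The associative, commutative, distributive, absorption and entropic laws are reduced, and so is $x(x \backslash y) = y$. Hence every variety of semigroups, groups, rings, modules, lattices or quasigroups satisfies a nontrivial reduced identity. So does every proper subvariety of $\mcI$, because each term is $\mcI$-equivalent to a reduced one.

One always has $\mcW \subseteq \mcV \circ \mcW$. If equality holds, then the product is a variety for a trivial reason, and we need to know when this happens.

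\begin{proposition}\label{P:degenerate}
Let $\mcW$ be term idempotent. Then $\mcV \circ \mcW = \mcW$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\mcV$ is trivial;
\item[(b)] $\mcW = \mcT$;
\item[(c)] $\mcV$ is idempotent, and $\mcW$ is defined by the identities $\omega(t,\dots,t) = t$, where $\omega \in \Om$ and $t$ is a term idempotent of $\mcW$.
\end{itemize}
Moreover, if $\mcV$ is nontrivial and $\mcW$ satisfies a nontrivial reduced identity, then $\mcV \circ \mcW \neq \mcW$.
\end{proposition}
\begin{proof}
In a member of $\mcV \circ \mcW$, the $\varrho$-class of a value of a term idempotent is a $\mcV$-algebra. This gives the equality in cases (a) and (c). Case (b) is clear.

Now let $\mcV$ be nontrivial, so that $X\mcV$ is infinite. Suppose that $P$ is a finite set of terms, closed under subterms, such that
\begin{itemize}
\item[$(*)$] no term $\omega(t_1,\dots,t_n)$ in $P$ has as its arguments $t_1,\dots,t_n$ pairwise $\mcW$-equivalent term idempotents of $\mcW$.
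\end{itemize}
Given an injection $d \colon P \to X\mcV$, let $A$ be obtained from $X\mcW \times X\mcV$ by redefining
\[
\omega\bigl(([t_1],d(t_1)),\dots,([t_n],d(t_n))\bigr) \coloneqq ([t],d(t))
\]
for each $t = \omega(t_1,\dots,t_n)$ in $P$. The first projection is still a homomorphism. By $(*)$, nothing has changed inside the preimage of an idempotent. So $A \in \mcV \circ \mcW$. Under the assignment $x \mapsto ([x],d(x))$, each $t \in P$ takes the value $([t],d(t))$.

Call a term \emph{$\mcW$-reduced} if it has no subterm $\omega(t,\dots,t)$ in which $t$ is a term idempotent. Suppose that $\mcW$ satisfies a nontrivial identity with $\mcW$-reduced sides, and let $u = v$ be a shortest one. By minimality, $\mcW$-equivalent arguments of a subterm of $u$ or $v$ are equal. So the set $P$ of subterms of $u$ and $v$ satisfies $(*)$. Then $u = v$ fails in $A$, and $\mcV \circ \mcW \neq \mcW$. Reduced terms are $\mcW$-reduced, so this proves the last assertion.

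Finally, assume that $\mcV \circ \mcW = \mcW \neq \mcT$. The identities listed in (c) turn every term into a $\mcW$-reduced one. By the previous paragraph they therefore define $\mcW$. Since $\mcW \neq \mcT$, there is a shortest term idempotent $e$, and the set $P$ of its subterms satisfies $(*)$. If $\mcV$ were not idempotent, we could choose $d(e)$ not to be an idempotent. Then $e$ would take a non-idempotent value in $A$, although $A \in \mcW$. Thus (c) holds.
\end{proof}

\section{A necessary and sufficient condition for $\mcV \circ \mcW$ to be a variety}\label{S:main}

\begin{theorem}\label{T:main}
Let $\mcV$ be a variety with an equational base $\Sigma$. Let $\mcW$ be a term idempotent variety with $\mcV \circ \mcW \neq \mcW$, and put $\mcU \coloneqq \mcW \cap \mcI$. The following conditions are equivalent.
\begin{itemize}
\item[(1)] The Mal'tsev product $\mcV \circ \mcW$ is a variety.
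\item[(2)] Every algebra with a connected $(\mcV,\mcU)$-cover belongs to $\mcV$.
\item[(3)] The congruence $\gamma(\Sigma,\mcU)$ contains all pairs of $\mcV$-equivalent terms.
\end{itemize}
If $\mcV$ satisfies a nontrivial reduced identity, they are also equivalent to the following.
\begin{itemize}
\item[(4)] There are terms $f(x,y,z)$ and $g(x,y,z)$ such that
\begin{itemize}
\item[(a)] $\mcV \models f(x,y,y) = x$ and $\mcV \models g(x,x,y) = y$,
\item[(b)] $\mcU \models f(x,x,y) = g(x,y,y)$.
\end{itemize}
\end{itemize}
The implications \textup{(4)}$\Rightarrow$\textup{(2)}$\Rightarrow$\textup{(1)} hold for every $\mcV$ and every term idempotent $\mcW$.
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Proposition~\ref{P:aligned}. Parts \textbf{A} and \textbf{B} below prove the last sentence of the theorem. Parts \textbf{C}--\textbf{F} prove (1)$\Rightarrow$(2), and part \textbf{G} proves (2)$\Rightarrow$(4).

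\smallskip
\textbf{A}. \emph{Condition \textup{(2)} implies \textup{(1)}.}

\smallskip
Let $A \in \mf{H}(\mcV \circ \mcW)$, and let $C$ be a $\varrho$-class of $A$ that is a subalgebra. We must show that $C \in \mcV$, and we may assume that $|C| > 1$. Let $\varepsilon \colon A\Om \to A$ be the evaluation homomorphism. Two different $\varrho^0$-related elements have the form $\varepsilon(p)$ and $\varepsilon(q)$, where $p$ and $q$ are different $\mcW$-equivalent terms, and hence term idempotents. By Proposition~\ref{P:replica}, any two different elements of $C$ are joined by a chain of such pairs inside $C$.

By Lemma~\ref{L:sink}, the idempotents of $A\mcW$ form an algebra $S \in \mcU$, and
\[
R \coloneqq \{(\varepsilon(t),[t]) \mid t \in A\Om \text{ is a term idempotent of } \mcW,\ \varepsilon(t) \in C\}
\]
is a subalgebra of $C \times S$. Its fibres satisfy $\Sigma$, because $A$ satisfies $\Sigma^{\mcW}$ by Theorem~\ref{T:base}. The chains above show that $R$ is a connected $(\mcV,\mcU)$-cover of $C$. Hence $C \in \mcV$.

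\smallskip
\textbf{B}. \emph{Condition \textup{(4)} implies \textup{(2)}.}

\smallskip
Let $R \leq B \times S$ be a connected $(\mcV,\mcU)$-cover. Suppose that $b \in B_s \cap B_t$, and put $w \coloneqq f(s,s,t) = g(s,t,t)$. Let $a \in B_s$ and $c \in B_t$. Since $B_s$ and $B_t$ belong to $\mcV$,
\[
a = f(a,b,b) \in B_{f(s,s,t)} \quad \text{and} \quad c = g(b,b,c) \in B_{g(s,t,t)}.
\]
Thus $B_s \cup B_t \subseteq B_w$. By connectedness and induction, every finite subset of $B$ lies in one fibre. So $B \in \mcV$.

\smallskip
\textbf{C}. \emph{In proving \textup{(1)}$\Rightarrow$\textup{(2)}, one may assume that $\tau$ is plural and $\mcW$ is nontrivial.}

\smallskip
If $\tau$ is not plural, then (2) holds by Lemma~\ref{L:onevar}. If $\mcW$ is trivial, then a cover has a single fibre, and (2) holds again.

In \textbf{D}--\textbf{F} we make these two assumptions, we assume (1), and we fix a connected $(\mcV,\mcU)$-cover $R \leq B \times S$. Our aim is to recover $B$ from a single $\varrho$-class of a member of $\mcV \circ \mcW$. As $\mcV \circ \mcW \neq \mcW$, some identity $p = q$ of $\mcW$ fails in $\mcV \circ \mcW$. In particular $\mcW$ has term idempotents. Let $e(x)$ be a shortest one.

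\smallskip
\textbf{D}. \emph{There is an algebra $B^+ \geq B$ with a $(\mcV,\mcW)$-cover $R^+ \leq B^+ \times S^+$ such that each element of $B$ is a value of $e$ in $B^+$, and elements adjacent in $R$ are adjacent in $R^+$.}

\smallskip
If $e$ is a variable, take $B^+ = B$ and $R^+ = R$. Otherwise, regard $Y \coloneqq R$ as a set of variables, and extend the two projections to homomorphisms $\alpha \colon Y\Om \to B$ and $\beta \colon Y\Om \to S$. Then $(\alpha(t),\beta(t)) \in R$ for each term $t$. Let $N$ be the set of terms in $Y\Om$ that are not term idempotents of $\mcW$. Let $B^+$ be the disjoint union of $B$ and $N$, and put $\alpha(b) \coloneqq b$ for $b \in B$.

For $\omega \in \Om$ and $c_1,\dots,c_n \in B^+$, we define $\omega(c_1,\dots,c_n)$ as follows. If all $c_i$ lie in $N$, let $t$ be the term $\omega(c_1,\dots,c_n)$.
\begin{itemize}
\item[(i)] If all $c_i$ lie in $N$ and $t \in N$, the value is $t$.
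\item[(ii)] If all $c_i$ lie in $N$ and $t = e(y)$ with $y \in Y$, the value is $\alpha(y)$.
\item[(iii)] In every other case the value is $\omega(\alpha(c_1),\dots,\alpha(c_n))$, computed in $B$.
\end{itemize}
Then $B$ is a subalgebra of $B^+$. All proper subterms of $e(y)$ lie in $N$, so the value of $e$ at $y \in Y$ is $\alpha(y)$. Every element of $B$ is of this form.

Put $S^+ \coloneqq S \times Y\mcW$ and
\begin{align*}
R^+ \coloneqq {}&\{(b,(s,w)) \mid (b,s) \in R,\ w \text{ is an idempotent of } Y\mcW\}\\
&\cup \{(t,(\beta(t),[t])) \mid t \in N\}.
\end{align*}
To see that $R^+$ is a subalgebra, apply $\omega$ to elements $(c_i,(s_i,w_i))$ of $R^+$, and note that $(\alpha(c_i),s_i) \in R$ for all $i$. In case (i) the result is $(t,(\beta(t),[t]))$. In case (ii) it is $(\alpha(y),(\beta(y),[e(y)]))$, since $S$ is idempotent. In case (iii), either some $w_i$ is an idempotent or $t$ is a term idempotent, so $\omega(w_1,\dots,w_n)$ is an idempotent by Lemma~\ref{L:sink}. In each case the result lies in $R^+$. Finally, the fibre of $R^+$ over an idempotent $(s,w)$ is $B_s$. This proves \textbf{D}.

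\smallskip
\textbf{E}. \emph{Construction of an algebra $E$ in $\mcV \circ \mcW$.}

\smallskip
Let $Z$ be the free algebra over $X$ in the variety $\mcV \circ \mcW$, and write $\bar t$ for the element of $Z$ represented by a term $t$. The kernel of the natural homomorphism $\pi \colon Z \to X\mcW$ is the $\mcW$-replica congruence of $Z$. So $Z_w \coloneqq \pi^{-1}(w)$ belongs to $\mcV$ for each idempotent $w$. Note that $\bar p \neq \bar q$.

Choose a symbol $\kappa \in \Om$ of arity $n \geq 2$ and a variable $y$ occurring in neither $p$ nor $q$. Since $\mcW$ is nontrivial,
\begin{equation}\label{E:fresh}
\pi(\bar t\,) \neq \pi(\bar y) \quad \text{for every subterm $t$ of $p$ or $q$.}
\end{equation}
Put $p_1 \coloneqq \kappa(p,y,\dots,y)$ and $q_1 \coloneqq \kappa(q,y,\dots,y)$. Then $p_1 = q_1$ is a nontrivial identity of $\mcW$, so $w_0 \coloneqq [p_1] = [q_1]$ is an idempotent of $X\mcW$. Let $P(x)$ and $Q(x)$ be the unary terms obtained from $p_1$ and $q_1$ by identifying all variables. Define elements of $Z_{w_0}$ by
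\[
z_0 \coloneqq e(\bar p_1), \qquad z_1 \coloneqq P(z_0).
\]

Let $T \leq (B^+)^2$ be the adjacency relation of $R^+$. The algebra $E$ is obtained from $T \times Z$ by redefining $\kappa$ on two families of tuples:
\begin{equation}\label{E:twist}
\begin{aligned}
\kappa\bigl((a_1,b_1,\bar p),(a_2,b_2,\bar y),\dots,(a_n,b_n,\bar y)\bigr) &\coloneqq (\kappa(\bfa),\kappa(\bfa),z_1),\\
\kappa\bigl((a_1,b_1,\bar q),(a_2,b_2,\bar y),\dots,(a_n,b_n,\bar y)\bigr) &\coloneqq (\kappa(\bfb),\kappa(\bfb),z_1).
\end{aligned}
\end{equation}
Here $\bfa = (a_1,\dots,a_n)$ and $\bfb = (b_1,\dots,b_n)$. The families are disjoint because $\bar p \neq \bar q$.

Consider the set
\[
\{((a,b,z),(s,\pi(z))) \mid s \in S^+,\ a,b \in B^+_s,\ z \in Z\}.
\]
It is a subalgebra of $E \times (S^+ \times X\mcW)$. Indeed, \eqref{E:twist} only overwrites one of the first two coordinates of a product by the other, and does not alter the $\pi$-image of the third. The fibre over an idempotent $(s,w)$ is $B^+_s \times B^+_s \times Z_w$. By~\eqref{E:fresh}, no redefined tuple lies in it. So, when nonempty, it is a direct product of $\mcV$-algebras. Thus $E$ has a $(\mcV,\mcW)$-cover. By Lemma~\ref{L:cover}(a) and condition (1), $E \in \mcV \circ \mcW$.

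\smallskip
\textbf{F}. \emph{The algebra $B$ belongs to $\mcV$.}

\smallskip
Let $\varrho$ be the $\mcW$-replica congruence of $E$. By~\eqref{E:fresh}, the subalgebra $E_0 \coloneqq T \times Z_{w_0}$ of $E$ carries the operations of the direct product. For $a \in B$ put $\hat a \coloneqq (a,a,z_0) \in E_0$. By \textbf{D}, $a = e(a')$ for some $a' \in B^+$, so $\hat a$ is the value of $e$ at $(a',a',\bar p_1)$. Hence $\hat a/\varrho$ is a subalgebra of $E$, and in particular
\begin{equation}\label{E:hat}
\hat a \ \mathrel{\varrho}\ P(\hat a) = (P(a),P(a),z_1).
\end{equation}

Let $a,b \in B$ be adjacent in $R$, and assign to each variable $x$ the element $(a,b,\bar x)$ of $E$. By~\eqref{E:fresh}, no redefined tuple is met while $p$ and $q$ are evaluated. The last steps in the evaluation of $p_1$ and of $q_1$ use the first and the second line of~\eqref{E:twist} respectively. Since $\mcW \models p_1 = q_1$, we get
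\[
(P(a),P(a),z_1) \ \mathrel{\varrho}\ (Q(b),Q(b),z_1).
\]
The same argument for the pair $(b,b)$ gives
\[
(P(b),P(b),z_1) \ \mathrel{\varrho}\ (Q(b),Q(b),z_1).
\]
Together with~\eqref{E:hat}, these relations yield $\hat a \mathrel{\varrho} \hat b$.

As $R$ is connected, all the elements $\hat a$ lie in one $\varrho$-class $C$. This class is a subalgebra, so $C \in \mcV$ by \textbf{E}. The first projection $E_0 \to B^+$ is a homomorphism, and the image of $C \cap E_0$ under it contains $B$. Hence $B \in \mcV$, which proves (1)$\Rightarrow$(2).

\smallskip
\textbf{G}. \emph{If $\mcV$ satisfies a nontrivial reduced identity, then \textup{(2)} implies \textup{(4)}.}

\smallskip
Let $C$ be the free $\mcV$-algebra over $\{a,b,c\}$, and let $S$ be the free $\mcU$-algebra over $\{s_1,s_2\}$. Let $R$ be the subalgebra of $C \times S$ generated by
\[
(a,s_1),\quad (b,s_1),\quad (b,s_2),\quad (c,s_2).
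\]
It is a $(\mcV,\mcU)$-cover of $C$, and it is connected by Lemma~\ref{L:cover}(b).

Suppose first that $a$ and $c$ are adjacent. Then there are terms $F$ and $G$ with
\[
F(a,b,b,c) = a, \quad G(a,b,b,c) = c, \quad F(s_1,s_1,s_2,s_2) = G(s_1,s_1,s_2,s_2).
\]
By freeness, the first two equalities are identities of $\mcV$ and the third is an identity of $\mcU$. So (4) holds for $f(x,y,z) \coloneqq F(x,y,z,z)$ and $g(x,y,z) \coloneqq G(x,x,y,z)$.

Now suppose that $a$ and $c$ are not adjacent. We derive a contradiction. Let $u = v$ be a shortest nontrivial reduced identity of $\mcV$. Since $a \neq c$, the variety $\mcV$ is nontrivial, so $u$ and $v$ are not both variables. Hence one of them has a subterm $r = \varphi(y_1,\dots,y_m)$, where $\varphi \in \Om$ and the $y_i$ are variables. These variables are not all equal, because $r$ is reduced. Let $\alpha \colon X\Om \to C$ be the homomorphism that sends $y_1$ to $a$ and all other variables to $c$. Choose a variable $z$ that does not occur in $u = v$. Let $B$ be obtained from $C \times X\mcV$ by changing a single value:
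\begin{equation}\label{E:single}
\varphi\bigl((\alpha(y_1),[y_1]),\dots,(\alpha(y_m),[y_m])\bigr) \coloneqq (\alpha(r),[z]).
\end{equation}
The projection $B \to C$ is still a homomorphism. Both $a$ and $c$ occur among the $\alpha(y_i)$, so the changed tuple lies in none of the sets $C_s \times X\mcV$. These sets are therefore the fibres of a connected $(\mcV,\mcU)$-cover of $B$. By (2), $B \in \mcV$.

For a subterm $t$ of $u$ or $v$, let $t'$ be the result of replacing all occurrences of $r$ in $t$ by $z$. Substituting $r$ for $z$ in $t'$ gives back $t$. We claim that $t$ takes the value $(\alpha(t),[t'])$ in $B$ under the assignment $x \mapsto (\alpha(x),[x])$. This is clear if $t$ is a variable or $t = r$. Let $t = \omega(t_1,\dots,t_n)$ be different from $r$, and assume the claim for the $t_i$. It suffices to show that \eqref{E:single} is not used in the last step of the evaluation of $t$. If it were, then $\omega = \varphi$ and $\mcV \models t_i' = y_i$ for all $i$. Substituting $r$ for $z$, we would get $\mcV \models t_i = y_i$. These identities are reduced and shorter than $u = v$, hence trivial. Thus $t = r$, contrary to assumption. The claim follows.

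Since $B$ satisfies $u = v$, the claim shows that $\mcV \models u' = v'$. This identity is nontrivial and reduced, because its substitution instance $u = v$ is. It is also shorter than $u = v$, which is the desired contradiction.
\end{proof}

\section{Consequences and examples}\label{S:cons}

Theorems~\ref{T:PR} and~\ref{T:polar} are both instances of the implication (4)$\Rightarrow$(1). If $f$ and $g$ are as in Theorem~\ref{T:PR}, then $f(x,y,z)$ and $g(x,x,z)$ satisfy (4), whether or not $f(x,x,y)$ is a term idempotent. If $\mcW$ is purely polarized, then $\mcW \cap \mcI$ is trivial, and one takes $f = x$ and $g = z$. Likewise, if $\mcV$ has a Mal'tsev term $m$, then $m(x,y,z)$ and $m(x,x,z)$ satisfy (4) for every $\mcW$.

We turn to consequences of the converse implications. Condition (2) involves only $\mcV$ and $\mcU$, and it is preserved when $\mcU$ is made smaller. This gives a transfer principle with no restriction on $\mcV$.

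\begin{corollary}
Let $\mcW$ and $\mcW'$ be term idempotent varieties with $\mcW' \cap \mcI \subseteq \mcW$. If $\mcV \circ \mcW$ is a variety different from $\mcW$, then $\mcV \circ \mcW'$ is a variety.
\end{corollary}

The next corollary is the statement announced in the introduction. It applies in particular to any two proper subvarieties of $\mcI$.

\begin{corollary}\label{C:reduced}
Let each of $\mcV$ and $\mcW$ satisfy a nontrivial reduced identity, and let $\mcW$ be term idempotent. Then $\mcV \circ \mcW$ is a variety if and only if condition \textup{(4)} holds. In that case $\mcV \cap \mcW \cap \mcI$ is congruence $3$-permutable.
\end{corollary}
\begin{proof}
If $\mcV$ is trivial, then $\mcV \circ \mcW = \mcW$, and (4) holds with $f = g = x$. Otherwise $\mcV \circ \mcW \neq \mcW$ by Proposition~\ref{P:degenerate}, and Theorem~\ref{T:main} applies. The last assertion follows from Theorem~\ref{T:HM}.
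\end{proof}

\begin{corollary}\label{C:square}
Let $\mcV$ be an idempotent variety different from $\mcI$. Then $\mcV \circ \mcV$ is a variety if and only if $\mcV$ is congruence $3$-permutable.
\end{corollary}

\begin{example}
Let $\mcV$ be generated by the idempotent algebra on $\{0,1\}$ with the two operations
\[
f(x,y,z) = (z \to y) \to x, \qquad g(x,y,z) = (x \to y) \to z,
\]
where $\to$ is Boolean implication. These are Mitschke's terms for implication algebras~\cite{Mi}, and they satisfy the identities of Theorem~\ref{T:HM}. So $\mcV \circ \mcV$ is a variety. The hypotheses of Theorem~\ref{T:PR} with $\mcW = \mcV$ would provide a Mal'tsev term for $\mcV$. There is none, since it would send the elements $(0,1),(1,1),(1,0)$ of the subalgebra $\{0,1\}^2 \setminus \{(0,0)\}$ to $(0,0)$. Thus the condition of Theorem~\ref{T:PR} is not necessary, even for idempotent factors.
\end{example}

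\begin{example}
The Mal'tsev product (in $\mcT$) of two nontrivial varieties of lattices is never a variety. Both factors contain the two-element lattice, in which (4) would give $1 = f(1,0,0) \leq f(1,1,0) = g(1,0,0) \leq g(1,1,0) = 0$.
\end{example}

In~\cite[Sec.~5]{PR2} the question is raised whether strong irregularity of the first factor can be weakened. In the presence of a nontrivial reduced identity, it can be weakened only in the cases covered by Theorem~\ref{T:polar} and Proposition~\ref{P:degenerate}.

\begin{corollary}\label{C:irregular}
Suppose that $\mcV$ satisfies a nontrivial reduced identity and is not strongly irregular. Let $\mcW$ be term idempotent, with $\mcV \circ \mcW \neq \mcW$. Then $\mcV \circ \mcW$ is a variety if and only if $\mcW$ is purely polarized.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{T:polar}. For the other, take $f$ and $g$ as in (4). By Proposition~\ref{P:degenerate}, $\mcV$ is nontrivial and $\mcW \neq \mcT$. So $x$ occurs in $f(x,y,y)$, and then $y$ does not, as $\mcV$ is not strongly irregular. Thus $f$ involves only its first variable. Similarly $g$ involves only its last one. Now (4b) says that $\mcW \cap \mcI$ is trivial. Since $\mcW \neq \mcT$, it has a unary term idempotent $e$, and $\mcW \models e(x) = e(y)$ by Lemma~\ref{L:sink}.
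\end{proof}

The variety $\mcS_\tau$ satisfies a nontrivial reduced identity and is not purely polarized. So we obtain a converse of the main theorem of~\cite{BPR}.

\begin{corollary}\label{C:semilattice}
Let $\mcV$ be a variety of a plural type satisfying a nontrivial reduced identity. Then $\mcV \circ \mcS_\tau$ is a variety if and only if $\mcV$ is strongly irregular.
\end{corollary}

\begin{example}
Let $\mcV$ be the variety of groupoids defined by $xx = yy$. By Lemma~\ref{L:onevar} and Theorem~\ref{T:main}, $\mcV \circ \mcW$ is a variety for every term idempotent $\mcW$, and in particular for $\mcW = \mcS$. But $\mcV$ contains $\mc{CS}$, so it is not strongly irregular, and (4) fails for $\mcU = \mcS$ by the argument just given. Hence the assumption of a reduced identity cannot be dropped from Corollary~\ref{C:semilattice}, nor from the equivalence of (1) and (4).
\end{example}

\section{Arbitrary second factors}\label{S:arbitrary}

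We no longer assume that $\mcW$ is term idempotent. A variety is \emph{normal} if none of its nontrivial identities has a variable as one of its sides.

\begin{lemma}\label{L:obstruction}
Let $\tau$ be plural and $\mcV \neq \mcT$. Let $p = q$ be an identity of $\mcW$ such that $p$ is not a term idempotent of $\mcW$ and $q$ is not a subterm of $p$. Let $P$ be the set of subterms of $p$, and let $P_0$ be the set of term idempotents of $\mcW$ in $P$. Suppose that either
\begin{itemize}
\item[(a)] $P_0 = \varnothing$, or
\item[(b)] $\mcV$ is normal, and $P$ contains no term $\omega(t_1,\dots,t_n)$ with all $t_i \in P_0$.
\end{itemize}
Then $\mcV \circ \mcW$ is not a variety.
\end{lemma}
\begin{proof}
Let $u = v$ be a shortest nontrivial identity of $\mcV$. If $\mcV$ is nontrivial, choose a subterm $r = \varphi(y_1,\dots,y_m)$ of $u$ or $v$ whose arguments are variables, and a variable $z$ not occurring in $u = v$. Fix $\kappa \in \Om$ of arity at least two.

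Let $D = X\mcV$, and fix $d_0 \in D$. Let $J$ be the disjoint union of $D$ and $X$, and let $B$ be the disjoint union of $D$ and $P \times J$. Write $c_j$ for $(p,j)$. Define $h \colon B \to D$ by $h(d) = d$ for $d \in D$, $h(c_x) = [x]$ for $x \in X$, and $h(b) = d_0$ for all other $b$. Put
\[
\omega(b_1,\dots,b_n) \coloneqq \omega(h(b_1),\dots,h(b_n)),
\]
computed in $D$, with the following exceptions:
\begin{itemize}
\item[(i)] $\omega((t_1,j),\dots,(t_n,j)) \coloneqq (\omega(t_1,\dots,t_n),j)$ if $\omega(t_1,\dots,t_n) \in P$;
\item[(ii)] $\kappa(c_d,c_{x_0},\dots,c_{x_0}) \coloneqq d$ for $d \in D$;
\item[(iii)] $\varphi(c_{y_1},\dots,c_{y_m}) \coloneqq [z]$, if $\mcV$ is nontrivial.
\end{itemize}
No $c_j$ is an argument in (i), so the exceptions do not overlap.

Only (i) produces values outside $D$. So if a term $t$ takes a value $(s,j)$, then $s$ is a substitution instance of $t$. Hence all values of term idempotents of $\mcW$ lie in $B_0 \coloneqq D \cup (P_0 \times J)$. No exception has all its arguments in $B_0$. Thus $B_0$ is a subalgebra, on which $t(b_1,\dots,b_k) = t(h(b_1),\dots,h(b_k))$ for each term $t$ that is not a variable. This gives $B_0 \in \mcV$ in case (b), while in case (a) we have $B_0 = D$. Therefore $B$ satisfies $\Sigma^{\mcW}$, and $B \in \mf{H}(\mcV \circ \mcW)$ by Theorem~\ref{T:base}.

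For $j \in J$, assign $(x,j)$ to each variable $x$ of $p$, and $d_0$ to all other variables. Then $p$ takes the value $c_j$. The term $q$ takes a value in $D$, as it is not a subterm of $p$. For $j \in D$ neither (ii) nor (iii) is used, so this value is the same for all $j \in D$. Thus the elements $c_d$ with $d \in D$ are pairwise $\varrho$-related. By (ii), $D$ lies in a single $\varrho$-class $C$. This class contains every $c_j$, and it is a subalgebra because it contains the subalgebra $D$.

It remains to show that $C \notin \mcV$. If $\mcV$ is trivial, this holds because $|C| > 1$. Otherwise, use the assignment $x \mapsto c_x$. Terms other than variables then take values in $D$, and an exception is used only at the term $r$. So $h$ sends the value of a term $t$ to $[t']$, where $t'$ is obtained from $t$ by replacing all occurrences of $r$ by $z$. If $C$ satisfied $u = v$, then $u' = v'$ would be a shorter nontrivial identity of $\mcV$. Hence $C \notin \mcV$, and $B \notin \mcV \circ \mcW$.
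\end{proof}

\begin{theorem}\label{T:forced}
Let $\tau$ be plural, let $\mcV \neq \mcT$, and suppose that $\mcV \circ \mcW$ is a variety. Then each side of each nontrivial identity of $\mcW$ has a subterm that is a term idempotent of $\mcW$. Moreover, $\mcW$ is term idempotent in each of the following cases:
\begin{itemize}
\item[(a)] $\mcW$ is not normal;
\item[(b)] $\mcV$ is normal;
\item[(c)] $\Om$ consists of one binary symbol and $\mcW$ is a variety of semigroups.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $p = q$ is a nontrivial identity of $\mcW$ and no subterm of $p$ is a term idempotent. If $q$ is a subterm of $p$, interchange the two sides. Then Lemma~\ref{L:obstruction}(a) gives a contradiction. This proves the first assertion.

In case (a) it follows that a variable is a term idempotent, so $\mcW$ is idempotent. In the other cases we may assume that $\mcW$ is not idempotent and that $\mcW \neq \mcT$. By the first assertion, it suffices to show that a term is a term idempotent whenever one of its proper subterms is.

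(b) Let $e(x)$ be a shortest term idempotent. Consider a term
\[
p = \omega(y_1,\dots,y_{i-1},e(x),y_{i+1},\dots,y_n),
\]
in which the displayed variables are distinct. Suppose that $p$ is not a term idempotent. Then $n \geq 2$, and $e(x)$ is the only term idempotent among the subterms of $p$. Let $q$ be obtained from $p$ by replacing $e(x)$ with $e(e(x))$. Lemma~\ref{L:obstruction}(b) gives a contradiction. So every such $p$ is a term idempotent. Since $\mcW \models e(t) = t$ for each term idempotent $t$, the required statement follows by substitution and induction.

(c) By the first assertion, applied to the associative law, $xy$ or $(xy)z$ is a term idempotent. Hence so is every term with at least three occurrences of variables. No variable is a term idempotent, so each term that properly contains a term idempotent has at least three such occurrences.
\end{proof}

For example, if $\mcW$ is a nontrivial variety of groups or rings, then $\mcV \circ \mcW$ is a variety only for $\mcV = \mcT$. We also obtain the converse of Theorem~\ref{T:polar}.

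\begin{corollary}
Let $\tau$ be plural, and let $\mcV_0$ be any normal variety satisfying a nontrivial reduced identity. For an arbitrary variety $\mcW$, the following are equivalent:
\begin{itemize}
\item[(a)] $\mcV \circ \mcW$ is a variety for every variety $\mcV$;
\item[(b)] $\mcV_0 \circ \mcW$ is a variety;
\item[(c)] $\mcW = \mcT$, or $\mcW$ is purely polarized.
\end{itemize}
\end{corollary}
\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by Theorem~\ref{T:polar}. Assume (b), with $\mcW \neq \mcT$. Then $\mcW$ is term idempotent by Theorem~\ref{T:forced}. A normal variety is not trivial, not idempotent and not strongly irregular. So $\mcV_0 \circ \mcW \neq \mcW$ by Proposition~\ref{P:degenerate}, and Corollary~\ref{C:irregular} applies.
\end{proof}

Such a variety $\mcV_0$ exists in every plural type. One may take the variety defined by the symmetry of one operation in its first two arguments.

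For semigroups, regarded as groupoids, the results combine into a complete classification.

\begin{theorem}
Let $\mcV$ and $\mcW$ be varieties of semigroups. The class of groupoids $\mcV \circ \mcW$ is a variety if and only if $\mcW$ is term idempotent and one of the following holds:
\begin{itemize}
\item[(a)] $\mcW$ contains no nontrivial band;
\item[(b)] $\mcV$ is strongly irregular, and $\mcV \cap \mcW$ contains no nontrivial band.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{T:forced} and Corollary~\ref{C:reduced}, we need to show that condition (4), for $\mcU = \mcW \cap \mcI$, holds exactly when (a) or (b) does. Let $\mc{LZ}$ and $\mc{RZ}$ be the varieties of left-zero and right-zero bands. In any band, $ab$ and $aba$ form a right-zero subsemigroup. So a variety of bands that does not contain $\mc{RZ}$ satisfies $xyx = xy$. Dually, one that does not contain $\mc{LZ}$ satisfies $xyx = yx$. In particular, a nontrivial variety of bands contains $\mc{LZ}$, $\mc{RZ}$ or $\mcS$.

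$(\Rightarrow)$ In each of these three varieties, (4a) forces $f(x,y,z) = x$ and $g(x,y,z) = z$, and then (4b) fails. So $\mcV \cap \mcU$ is trivial. If $\mcV$ is not strongly irregular, then $\mcU$ is trivial, as in the proof of Corollary~\ref{C:irregular}.

$(\Leftarrow)$ In case (a), take $f = x$ and $g = z$. In case (b), let $\mcV \models t(x,y) = x$, where both variables occur in $t$. Then the members of $\mcV$ have no proper ideals, and they satisfy $x^{n+1} = x$ for some $n \geq 1$. So they are completely simple. By the Rees theorem~\cite[Ch.~3]{H}, if $\mc{LZ} \not\subseteq \mcV$ then they are right groups, and $\mcV \models x^ny = y$. If in addition $\mc{RZ} \not\subseteq \mcV$, then they are groups.

If $\mcU$ contains both $\mc{LZ}$ and $\mc{RZ}$, then $\mcV$ consists of groups. It has the Mal'tsev term $xy^{2n-1}z$, so (4) holds. If $\mcU$ contains $\mc{LZ}$ but not $\mc{RZ}$, then $\mcV \models x^ny = y$ and $\mcU \models xyx = xy$, and we take $f = (xz)^nx$ and $g = (xz)^nz$. The opposite case is dual. If $\mcU$ contains neither, then $\mcU \subseteq \mcS$, and we take $f = t(x,z)$ and $g = t(z,x)$.
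\end{proof}

Term idempotency of the second factor is not forced in all cases.

\begin{example}
Let $\mcW$ be the variety of groupoids defined by $(xx)(xx) = xx$. If $\mcV$ is idempotent, then every square in a member of $\mcV \circ \mcW$ is an idempotent, so $\mcV \circ \mcW = \mcW$. The term $(xx)y$ is one side of a nontrivial identity of $\mcW$. It is not a term idempotent, as the monoid $\{1,a,0\}$ with $aa = 0$ shows. So $\mcW$ is not term idempotent.
\end{example}

For plural types, the pairs that remain unclassified therefore have a first factor that is not normal and a second factor that is normal but not term idempotent. For these we have the necessary condition in the first assertion of Theorem~\ref{T:forced}, but no complete criterion.

\begin{thebibliography}{9}
\bibitem{P}
Penza, T.: Sufficient conditions for a Maltsev product of two varieties to be a variety. Doctoral dissertation, Warsaw University of Technology
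\end{thebibliography}

\end{document}
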